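\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{cor}{Corollary}

\title{Families of permutations without a given cycle length or Latin subsquare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of permutations is \textit{reverse-free} if no quotient $\sigma^{-1}\tau$ of two members has a cycle of length $2$. Cibulka proved that the largest such family in $S_n$ has size $n^{n/2}e^{O(n)}$. We solve the corresponding problem for every fixed cycle length $k\ge2$, to the same accuracy: the answer is $n^{n/k}e^{O(n)}$. We also show that the largest family in which no $s$ members contain a Latin square of order $s$ has size $n^{(1-1/s)n}e^{O(n)}$. These exponents are the ones suggested by the Erd\H{o}s girth conjecture and by the conjectured answer to the Zarankiewicz problem, but our results are unconditional. The main step is a supersaturation lemma which controls the perfect matchings of the copies of $C_{2k}$ or $K_{s,s}$ in a graph. As applications, we extend Cibulka's theorem on reverse-free words, and we bound the size of a family of Hamilton paths no two of which create a $2k$-cycle.
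\end{abstract}

\section{Introduction}

\subsection{Background}

Two permutations $\sigma,\tau\in S_n$ have a \textit{reverse} if $\sigma(i)=\tau(j)$ and $\sigma(j)=\tau(i)$ for some $i\ne j$. F\"uredi, Kantor, Monti, and Sinaimeri \cite{FKMS} studied how large a family can be if no two of its members have a reverse. The answer was found, up to an exponential factor, by Cibulka.

\begin{thm}[Cibulka \cite{Cib}]\label{cibulka}
The largest reverse-free family in $S_n$ has size $n^{n/2}e^{O(n)}$.
\end{thm}

If permutations are viewed as perfect matchings of $K_{n,n}$, then a reverse is a $4$-cycle in the union of two of them. Theorem \ref{cibulka} is thus the first case of the following Tur\'an-type problem.

\begin{defn}
Let $H$ be an $r$-regular bipartite graph with $r\ge2$. A family $\mathcal F\subseteq S_n$ is $H$-free if no union of $r$ members of $\mathcal F$ contains a copy of $H$. We write $P(n,H)$ for the maximum size of an $H$-free family.
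\end{defn}

A family is $C_{2k}$-free exactly when no quotient $\sigma^{-1}\tau$ of its members has a cycle of length $k$. It is $K_{s,s}$-free exactly when the array whose rows are its members has no Latin subsquare of order $s$.

Large $C_{2k}$-free families have been sought because of the opposite problem, in which \textit{every} two matchings, or every two Hamilton paths, must create a $2k$-cycle. In a vertex-transitive graph a large independent set gives an upper bound on the clique number. This approach was used by Cibulka \cite{Cib}, Cohen, Fachini, and K\"orner \cite{CFK}, Solt\'esz \cite{Sol}, Harcos and Solt\'esz \cite{HS}, and Byrne and Tait \cite{BT}. See Lindzey \cite{Lin} for recent work on the opposite problem for permutations.

The independent sets in these papers come from $C_{2k}$-free graphs. A $d$-regular subgraph of $K_{n,n}$ has at least $(d/e)^n$ perfect matchings, and if the graph is $C_{2k}$-free then so is this family. Generalized polygons \cite{Ben} give $P(n,C_{2k})\ge n^{n/k}e^{-O(n)}$ in this way for $k=2,3,5$. For large $k$, the graphs of Lazebnik, Ustimenko, and Woldar \cite{LUW} give an exponent of about $2/(3k)$ in place of $1/k$. Reaching $1/k$ by this route would require the even cycle theorem \cite{BS} to be sharp, as the Erd\H{o}s girth conjecture predicts.

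The even cycle theorem gives no upper bound on $P(n,C_{2k})$, since the union of \textit{all} members of a $C_{2k}$-free family may contain many $2k$-cycles. For $k\ge3$ we know of no published upper bound of the form $n^{(1-\varepsilon)n}$, and we have not seen the correct exponent stated as a conjecture. In this paper we determine it.

\subsection{Results on permutations}

Our main result extends Theorem \ref{cibulka} to all cycle lengths.

\begin{thm}\label{cycles}
For every fixed $k\ge2$,
$$P(n,C_{2k})=n^{n/k}e^{O(n)}.$$
\end{thm}

A reverse is also a Latin subsquare of order $2$, and the theorem extends in this direction as well.

\begin{thm}\label{squares}
For every fixed $s\ge2$,
$$P(n,K_{s,s})=n^{(1-1/s)n}e^{O(n)}.$$
\end{thm}

Both lower bounds come from one construction. If $H$ is an $r$-regular bipartite graph with $2s$ vertices and $r\ge2$, put
$$\alpha(H)=1-\frac{s-1}{s(r-1)}.$$
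Thus $\alpha(C_{2k})=1/k$ and $\alpha(K_{s,s})=1-1/s$.

\begin{thm}\label{lower}
Let $\mathcal H$ be a finite nonempty set of regular bipartite graphs, each of degree at least $2$, and let $\alpha=\min_{H\in\mathcal H}\alpha(H)$. There is a family of at least $n^{\alpha n}e^{-O(n)}$ permutations in $S_n$ which is $H$-free for every $H\in\mathcal H$.
\end{thm}

The proof of Theorem \ref{lower} is short. A random graph of degree $n^\alpha$ may have far more copies of $H$ than edges, so we leave the graph alone and discard the offending permutations.

Most of the work goes into the upper bounds. If a copy of $H$ is split into $r$ perfect matchings, then one of them lies in no member of a given $H$-free family. We apply the container method of Balogh, Morris, and Samotij \cite{BMS} and Saxton and Thomason \cite{ST} to these excluded matchings. The scheme of iterating containers with balanced supersaturation is that of Morris and Saxton \cite{MS}. Their estimates concern arbitrary subsets of a cycle and allow fingerprints with more than $n$ edges, which is too many to say anything about a permutation. We prove stronger estimates for subsets of alternate edges.

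Together these theorems give the exponent for any set of forbidden lengths.

\begin{cor}\label{lengths}
Let $J\subseteq\{2,3,\ldots\}$ be nonempty, and let $P_J(n)$ be the maximum size of a family in $S_n$ in which no quotient has a cycle whose length belongs to $J$. If $J$ is finite then $P_J(n)=n^{n/\max J}e^{O(n)}$. If $J$ is infinite then $P_J(n)=n^{o(n)}$.
\end{cor}

\subsection{Results on words and Hamilton paths}

The papers \cite{FKMS,Cib} also treat words with distinct letters from a larger alphabet. Say that words $u,w$ have a \textit{$k$-rotation} if there are distinct positions $i_1,\ldots,i_k$ with $u(i_j)=w(i_{j+1})$ for all $j$, where $i_{k+1}=i_1$. The case $k=2$ of the next statement is the main theorem of \cite{Cib}.

\begin{cor}\label{words}
Fix $k\ge2$ and let $q\ge n$. The largest set of words in $[q]^n$, each without a repeated letter and no two having a $k$-rotation, has size
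$$q^n\,n^{-(1-1/k)n}e^{O(n)},$$
where the implied constant depends only on $k$.
\end{cor}

Our last result concerns the independent sets used in \cite{CFK,Sol,HS,BT}.

\begin{cor}\label{paths}
Fix $k\ge2$. A family of Hamilton paths of $K_n$ in which no union of two members contains $C_{2k}$ has size at most $n^{n/k}e^{O(n)}$.
\end{cor}

Consequently, if one bounds the number of pairwise $C_{2k}$-creating Hamilton paths by dividing $n!/2$ by the size of an independent set, the result is never smaller than $n^{(1-1/k)n}e^{-O(n)}$. This holds whether or not the independent set comes from a $C_{2k}$-free graph.

\section{Notation and definitions}

We identify $\sigma\in S_n$ with the perfect matching $\{(i,\sigma(i)):i\in[n]\}$ of $K_{n,n}$, and we often identify a graph with its edge set. The notation $e^{O(n)}$ stands for a quantity between $C^{-n}$ and $C^n$. Implied constants depend only on the forbidden graphs, and logarithms are natural.

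The graph $H$ is always $r$-regular and bipartite with $2s$ vertices. For $C_{2k}$ this means $r=2$ and $s=k$, and for $K_{s,s}$ it means $r=s$. A \textit{factored copy} of $H$ in $G$ is a copy of $H$ together with a partition $(M_1,\ldots,M_r)$ of its edges into perfect matchings of the copy. Each $M_i$ has $s$ edges.

For a hypergraph $\mathcal K$, the \textit{degree} of a set $S$ is the number of edges containing $S$, and $\Delta_j(\mathcal K)$ is the largest degree of a set of size $j$. A set of vertices is \textit{independent} if it contains no edge.

\section{Probabilistic constructions}

\begin{proof}[Proof of Theorem \ref{lower}]
Assume $n\ge2$. Let $G$ contain each edge of $K_{n,n}$ independently with probability $p=n^{\alpha-1}$. A permutation $\sigma$ \textit{spans} a copy $H'\subseteq K_{n,n}$ of a graph in $\mathcal H$ if $\sigma\cap H'$ is a perfect matching of $H'$. Call $\sigma$ \textit{safe} if $\sigma\subseteq G$ and none of the copies spanned by $\sigma$ is contained in $G$.

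The safe permutations form an $H$-free family for each $H\in\mathcal H$. Indeed, suppose the union of $r$ of them contains a copy $H'$ of $H$. Then $H'\subseteq G$. The copy has $rs$ edges and each permutation supplies at most $s$ of them. So each of the $r$ permutations spans $H'$, and none is safe.

Now fix $\sigma$ and condition on $\sigma\subseteq G$. For a given $H$, the permutation $\sigma$ spans at most $(2s)!\,n^s$ copies. Each has exactly $(r-1)s$ edges outside $\sigma$, so it lies in $G$ with probability $p^{(r-1)s}\le n^{1-s}\le1/2$. The events that these copies do not lie in $G$ are decreasing. By Harris's inequality \cite{Har}, the probability that they all occur is at least the product of their probabilities. Hence
$$\mathbb P[\sigma\text{ is safe}]\ge p^n\prod_{H\in\mathcal H}(1-n^{1-s})^{(2s)!\,n^s}\ge p^n\prod_{H\in\mathcal H}e^{-2(2s)!\,n},$$
where $s=|V(H)|/2$ in each factor. The expected number of safe permutations is therefore at least $n!\,p^ne^{-O(n)}\ge n^{\alpha n}e^{-O(n)}$.
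\end{proof}

\section{Supersaturation}\label{supersaturation}

In this section and the next, $H$ is either $C_{2k}$ or $K_{s,s}$, and $\alpha=\alpha(H)$. We first find a well-distributed random copy of $H$ in a nearly regular graph.

\begin{lemma}\label{spread}
There is a constant $A=A(H)\ge1$ with the following property. Let $\Lambda\ge2$, and let $G$ be a bipartite graph with $v\ge1$ vertices and all degrees in $[d,\Lambda d]$, where $d\ge\Lambda^Av^\alpha$. Then there is a random factored copy $(M_1,\ldots,M_r)$ of $H$ in $G$ such that
$$\mathbb P[S\subseteq M_i]\le\frac{\Lambda^A}{v\,d^{|S|}}$$
for every $i$ and every nonempty $S\subseteq E(G)$.
\end{lemma}

Since $\Lambda\ge2$, a constant times a fixed power of $\Lambda$ is at most $\Lambda^A$ once $A$ is large enough. We use this without further comment.

\subsection{Proof of Lemma \ref{spread} for complete bipartite graphs}

We count stars, as in \cite{KST}. A \textit{star} is a pair $(x,U)$ where $U$ is a set of $s$ neighbors of $x$. There are at least $v(d/s)^s$ stars. Let $c(U)$ be the number of common neighbors of $U$. At most $sv^s$ stars have $c(U)<s$. As $d^s\ge\Lambda^{As}v^{s-1}$, the number $R$ of stars with $c(U)\ge s$ satisfies $R\ge v(d/s)^s/2$.

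Among the sets with $c(U)\ge s$, select $U$ with probability $c(U)/R$. Let $W$ be a uniformly random set of $s$ common neighbors of $U$, and factor the complete bipartite graph between $U$ and $W$ arbitrarily. For every star $(x,U_0)$ we have
$$\mathbb P[U=U_0\text{ and }x\in W]\le s/R.$$

We may assume that $S$ is a matching with $j\le s$ edges. Suppose $S\subseteq M_i$. Once we specify which side of $G$ contains $U$, the matching $S$ identifies $j$ vertices of $U$ and a vertex $x\in W$. The other vertices of $U$ are neighbors of $x$. Therefore
$$\mathbb P[S\subseteq M_i]\le2(\Lambda d)^{s-j}\frac sR\le\frac{4s^{s+1}\Lambda^s}{v\,d^j}.$$
\qed

\subsection{Proof of Lemma \ref{spread} for cycles}

All paths here have a specified first vertex. We classify them in the manner of Conlon, Janzer, and Lee \cite{CJL}. Let $\Theta=5k^3$. Recursively, a path of length $j\ge1$ is \textit{admissible} if all its proper subpaths of positive length are good. It is \textit{good} if it is admissible and there are at most $\Theta^{j-1}$ admissible paths of length $j$ with the same first and last vertices. An admissible path which is not good is \textit{heavy}.

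Single edges are good, and a path which is not good has a heavy subpath. Moreover,
\begin{equation}\label{few}
\text{at most $\Theta^{j-1}$ good paths of length $j$ lead from one given vertex to another.}
\end{equation}

There are at least $v(d/2)^k$ paths of length $k$. At most $\Theta^kv^2$ are good, and this is at most $v(d/2)^k/2$ because $d^k\ge\Lambda^{Ak}v$. A path of length $g$ is a subpath of at most $k(\Lambda d)^{k-g}$ paths of length $k$. Hence, for some $2\le g\le k$, the set $\mathcal P$ of heavy paths of length $g$ satisfies
$$|\mathcal P|\ge\beta vd^g,\qquad\text{where }\beta=\frac1{2k^2(2\Lambda)^k}.$$

If one admissible path of length $g$ from $x$ to $y$ is heavy, then all of them are, and there are more than $\Theta^{g-1}$. So we can partition $\mathcal P$ into \textit{bundles}, each consisting of between $\Theta^{g-1}$ and $2\Theta^{g-1}$ paths with a common first vertex and a common last vertex. The \textit{prefix} of a path in $\mathcal P$ is obtained by deleting its last vertex. Prefixes are good paths.

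Define a bipartite graph $\Gamma_0$ between prefixes and bundles by letting each path in $\mathcal P$ join its prefix to its bundle. This graph is simple, and different bundles adjacent to the same prefix have different last vertices. Prefixes have degree at most $\Lambda d$, and bundles have degree at most $2\Theta^{g-1}$.

Repeatedly delete prefixes of degree less than $d_1=\beta d/(4\Lambda^k)$ and bundles of degree less than $\Theta^{g-1}/4$. There are at most $v(\Lambda d)^{g-1}$ prefixes and at most $|\mathcal P|/\Theta^{g-1}$ bundles, so each kind of deletion removes at most $|\mathcal P|/4$ edges in total. The remaining graph $\Gamma$ has at least $\beta vd^g/2$ edges.

Let $t=k-g+1$, and consider a walk
$$\omega=(Q_0,B_1,Q_1,\ldots,B_t,Q_t)$$
in $\Gamma$, where the $Q_a$ are prefixes and the $B_a$ are bundles. These all have the same first vertex $x$, which we call the \textit{root}. Let $z_a$ be the last vertex of $Q_a$ and let $y_a$ be the last vertex of $B_a$. Call $\omega$ \textit{valid} if $Q_0,\ldots,Q_t$ pairwise meet only in $x$, and $y_1,\ldots,y_t$ are distinct and lie on none of these prefixes. A valid walk determines a cycle of length $2(g-1)+2t=2k$ in $G$: follow $Q_0$ from $x$ to $z_0$, continue along
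$$z_0\,y_1\,z_1\,y_2\cdots y_t\,z_t,$$
and return to $x$ along $Q_t$.

\begin{claim}\label{many}
There are at least $\frac12\beta vd^g(d_1/2)^{t-1}$ valid walks.
\end{claim}
\begin{proof}
Start with any edge $Q_0B_1$ of $\Gamma$ and extend the walk one term at a time. It never involves more than $(t+1)g\le k^2$ vertices of $G$.

Suppose we have reached $B_a$. By \eqref{few}, a vertex other than $x$ and $y_a$ occurs at distance $i$ along at most $\Theta^{i-1}\Theta^{g-i-1}=\Theta^{g-2}$ paths of $B_a$. So at most $k^3\Theta^{g-2}<\Theta^{g-1}/4$ paths of $B_a$ have an interior vertex which has already been used. This leaves a suitable choice of $Q_a$. If $a<t$, there are then at least $d_1-k^2\ge d_1/2$ choices of $B_{a+1}$ whose last vertex is new.
\end{proof}

Choose a valid walk uniformly at random, and let $M_1,M_2$ be the edges in odd and in even positions of its cycle. Since $g+t-1=k$, Claim \ref{many} shows that we are choosing among at least $vd^k\Lambda^{-O(1)}$ walks. The lemma therefore follows from the next claim.

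\begin{claim}
For $M\in\{M_1,M_2\}$ and nonempty $S\subseteq E(G)$, the number of valid walks with $S\subseteq M$ is $O((\Lambda d)^{k-|S|})$.
\end{claim}
\begin{proof}
At the cost of a constant factor, fix the position and direction on the cycle of each edge of $S$. Give the $i$th edge of $Q_0$ or $Q_t$, counted from the root, \textit{depth} $i$. Give the other $2t$ edges depth $g$.

For $i<g$, the two edges of depth $i$ are in positions $i$ and $2k+1-i$, so exactly one of them belongs to $M$. The edges of depth $g$ in $M$ are either all the edges $z_{a-1}y_a$ or all the edges $y_az_a$. The reverse of a valid walk is valid, so we may assume the former.

Let $i$ be the smallest depth of an edge of $S$. The root is reached from a specified end of that edge by a path of length $i-1$. There are thus at most $(\Lambda d)^{i-1}$ choices of root. Fix one.

\textit{Case 1: $S$ has no edge of depth $g$.} Let $m$ be the largest depth in $S$, so that $|S|\le m-i+1$. Consider the prefix, $Q_0$ or $Q_t$, containing the edge of $S$ of depth $m$. Its first $m$ edges form a good path with known ends, so by \eqref{few} there are $O(1)$ choices for them. There are at most $(\Lambda d)^{g-1-m}$ choices for the rest of this prefix. From here the walk takes $t$ steps from a prefix to a bundle, each with at most $\Lambda d$ choices, and $t$ steps from a bundle to a prefix, each with $O(1)$ choices. The total exponent of $\Lambda d$ is
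$$(i-1)+(g-1-m)+t=k-(m-i+1)\le k-|S|.$$

\textit{Case 2: $S$ has $h\ge1$ edges of depth $g$.} Now $|S|\le g-i+h$. Let $a$ be least such that $z_{a-1}y_a\in S$. By \eqref{few} there are $O(1)$ choices of $Q_{a-1}$. Extend the walk in both directions from $Q_{a-1}$. Again there are $t$ steps from a prefix to a bundle and $t$ steps from a bundle to a prefix. Whenever $z_{b-1}y_b\in S$ we have $b\ge a$, so $Q_{b-1}$ is chosen before $B_b$. This prefix and the known vertex $y_b$ determine a path, and hence the bundle $B_b$. Thus $h$ of the steps from a prefix to a bundle are forced. The total exponent of $\Lambda d$ is
$$(i-1)+(t-h)=k-(g-i+h)\le k-|S|.\qedhere$$
\end{proof}

\subsection{Sampling vertices}

In Lemma \ref{spread}, each additional edge of $S$ lowers the probability by a factor of $d$. We need a slightly larger factor, and we obtain it by applying the lemma to a random induced subgraph. Random sampling is used for a similar purpose by Jiang and Longbrake \cite{JL}.

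For the rest of the proof, put $\lambda=n^\alpha$ and $c=\alpha/(2(A+s+1))$. Let $L_0$ be a sufficiently large constant depending on $H$. Given a real number $D$ with $L_0\lambda<D\le n$, define
\begin{equation}\label{parameters}
L=D/\lambda,\qquad\gamma=L^{-c},\qquad\Lambda=32/\gamma,\qquad K=\Lambda^{A+s+1}=O(L^{\alpha/2}).
\end{equation}
We have $L_0<L\le n^{1-\alpha}$, so $n$ is also large.

\begin{lemma}\label{sampled}
Let $G\subseteq K_{n,n}$ have maximum degree at most $D$ and at least $\gamma nD$ edges. There is a random factored copy $(M_1,\ldots,M_r)$ of $H$ in $G$ such that
$$\mathbb P[S\subseteq M_i]\le\frac{K}{nD\,(LD)^{|S|-1}}$$
for every $i$ and every nonempty $S\subseteq E(G)$.
\end{lemma}
\begin{proof}
Keep each vertex independently with probability $p=1/L$. Then $pD=n^\alpha$ and $pn\ge n^\alpha$. Let $\mathcal E$ be the event that the induced subgraph has at most $4pn$ vertices, maximum degree at most $2pD$, and at least $\gamma p^2nD/2$ edges.

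By the Chernoff bound, the first two conditions fail with probability at most $(2n+1)e^{-n^\alpha/3}$. The number of edges has mean $p^2e(G)$ and variance at most $p^2e(G)+2p^3De(G)\le3p^3De(G)$. By Chebyshev's inequality, the third condition fails with probability at most $12/(\gamma pn)\le12n^{c-\alpha}$. Thus $\mathbb P[\mathcal E]\ge1/2$.

Condition on $\mathcal E$, and repeatedly delete vertices of degree less than $d=\gamma pD/16$. At least $\gamma p^2nD/4$ edges survive. The remaining graph has all degrees in $[d,\Lambda d]$, and its number $v$ of vertices satisfies $\gamma pn/4\le v\le4pn$. We have $d=2n^\alpha/\Lambda$ and $v^\alpha\le4n^\alpha L^{-\alpha}$. Since $L^\alpha\ge2K\ge2\Lambda^{A+1}$, it follows that $d\ge\Lambda^Av^\alpha$. Choose a factored copy in this graph according to Lemma \ref{spread}.

We may assume that $S$ is a matching with $j\le s$ edges. Conditional on $\mathcal E$, its $2j$ vertices are all kept with probability at most $2p^{2j}$. Hence
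$$\mathbb P[S\subseteq M_i]\le2p^{2j}\cdot\Lambda^A\cdot\frac{\Lambda}{8pn}\left(\frac{\Lambda}{2pD}\right)^j\le\frac{Kp^{j-1}}{nD^j}.\qedhere$$
\end{proof}

\section{Upper bounds}

Fix an $H$-free family $\mathcal F\subseteq S_n$, and keep the notation \eqref{parameters}.

\subsection{Containers}

We use the container lemma of \cite{BMS}, in the form given in \cite{BMSsurvey}.

\begin{thm}[Balogh--Morris--Samotij]\label{container}
Let $\delta=2^{-s(s+1)}$, let $b,\rho$ be positive integers, and let $\mathcal K$ be a nonempty $s$-uniform hypergraph on a set $V$ such that
$$\Delta_j(\mathcal K)\le\left(\frac b{|V|}\right)^{j-1}\frac{e(\mathcal K)}{\rho}\qquad(1\le j\le s).$$
Then there is a function $f:2^V\to2^V$ such that every independent set $I$ has a subset $S$ with
$$|S|\le sb,\qquad I\subseteq S\cup f(S),\qquad|f(S)|\le|V|-\delta\rho.$$
\end{thm}

\begin{lemma}\label{step}
Let $G\subseteq K_{n,n}$ have maximum degree at most $D$ and at least $\gamma nD$ edges. There is a function $f:2^{E(G)}\to2^{E(G)}$ such that for every $\sigma\in\mathcal F$, some $S\subseteq\sigma\cap G$ satisfies
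$$|S|\le\frac{3sn}L,\qquad\sigma\cap G\subseteq S\cup f(S),\qquad|f(S)|\le e(G)-\frac{\delta nD}{r2^{s+1}K}.$$
\end{lemma}
\begin{proof}
Call a matching with $s$ edges \textit{excluded} if it is contained in no member of $\mathcal F$. Since $\mathcal F$ is $H$-free, at least one matching in every factored copy of $H$ is excluded.

Let $T=\lfloor LD\rfloor$. Let $\mathcal K$ be a maximal collection of excluded matchings in $G$ subject to the condition that, as a hypergraph on $E(G)$, it satisfies $\Delta_j(\mathcal K)\le T^{s-j}$ for $1\le j\le s$. Call a set of $j$ edges \textit{saturated} if its degree equals $T^{s-j}$. There are at most $\binom sje(\mathcal K)T^{j-s}$ saturated sets of size $j$.

Every excluded matching in $G$ contains a nonempty saturated set. If the matching belongs to $\mathcal K$ then it is itself saturated, and otherwise this follows from maximality. So every outcome of the random copy in Lemma \ref{sampled} has some $M_i$ containing a saturated set. The union bound gives
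$$1\le r\sum_{j=1}^s\binom sje(\mathcal K)T^{j-s}\cdot\frac K{nD\,T^{j-1}}\le\frac{r2^sK\,e(\mathcal K)}{nD\,T^{s-1}}.$$
Put $\rho=\lfloor nD/(r2^sK)\rfloor$ and $b=\lceil e(G)/T\rceil$. Then $e(\mathcal K)\ge\rho T^{s-1}$, and so
$$\Delta_j(\mathcal K)\le T^{1-j}\,T^{s-1}\le\left(\frac b{e(G)}\right)^{j-1}\frac{e(\mathcal K)}\rho.$$
Because $nD\ge L$ and $K=O(L^{1/2})$, we have $\rho\ge nD/(r2^{s+1}K)$. Because $e(G)\le nD$, we have $b\le3n/L$. Finally, $\sigma\cap G$ is independent in $\mathcal K$ for every $\sigma\in\mathcal F$. The lemma now follows from Theorem \ref{container}.
\end{proof}

\subsection{Proof of Theorems \ref{cycles} and \ref{squares}}

The lower bounds are cases of Theorem \ref{lower}. It remains to show that $|\mathcal F|\le\lambda^ne^{O(n)}$.

A \textit{state} is a pair $(M,G)$, where $M$ is a matching in $K_{n,n}$ and $G\subseteq K_{n,n}$ has no edge meeting $V(M)$. It \textit{captures} $\sigma$ if $M\subseteq\sigma\subseteq M\cup G$. Its \textit{degree} is the maximum degree of $G$, and its \textit{weight} is $\lambda^{-|M|}$. A \textit{cover} is a collection of states which together capture every member of $\mathcal F$.

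\begin{claim}\label{halve}
Let $L_0\lambda<D\le n$. If there is a cover of total weight $w$ by states of degree at most $D$, then there is a cover of total weight at most
$$w\exp\left(O(nL^{-c}\log L)\right)$$
by states of degree at most $D/2$.
\end{claim}
\begin{proof}
We repeatedly replace a state $(M,G)$ by states $(M\cup S,G_S)$, where $S$ runs over some matchings in $G$ with at most $m$ edges and $G_S\subseteq G$ is determined by $S$. We have $e(G)\le nD=nL\lambda$. So if $0<m\le nL$, such a replacement multiplies the weight by at most
\begin{equation}\label{cost}
\sum_{i\le m}\frac{(nL)^i}{i!}\le\left(\frac{nL}m\right)^m\sum_{i\ge0}\frac{m^i}{i!}=\left(\frac{enL}m\right)^m.
\end{equation}

Suppose first that $e(G)\ge\gamma nD$. Apply Lemma \ref{step}. Let $S$ run over the sets it provides for the members of $\mathcal F$ captured by $(M,G)$, and let $G_S$ consist of the edges of $f(S)$ which avoid $V(S)$. The new states capture all these members. We can take $m=3sn/L$, so \eqref{cost} is at most $\exp(6snL^{-1}\log L)$.

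Perform this replacement in rounds, each time on all states with at least $\gamma nD$ edges. A replacement removes at least $\delta nD/(r2^{s+1}K)$ edges. So after $O(K)=O(L^{1/2})$ rounds, every state has fewer than $\gamma nD$ edges. The total weight has been multiplied by at most $\exp(O(nL^{-1/2}\log L))$.

In each resulting state $(M,G)$, at most $4\gamma n$ vertices have degree greater than $D/2$. For each captured $\sigma\in\mathcal F$, let $S$ be the set of edges of $\sigma$ meeting these vertices, and let $G_S$ consist of the edges of $G$ which avoid $V(S)$. The new states have degree at most $D/2$ and again form a cover. With $m=4\gamma n$, the factor \eqref{cost} is at most $\exp(8nL^{-c}\log L)$. Since $c\le1/2$, the claim follows.
\end{proof}

The single state $(\emptyset,K_{n,n})$ is a cover of weight $1$. Apply Claim \ref{halve} with $D=n,n/2,n/4,\ldots$ for as long as $D>L_0\lambda$. The corresponding values of $L$ form a geometric progression with ratio $1/2$ and all exceed $L_0$. The sum of $L^{-c}\log L$ over these values is therefore $O(1)$.

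We end with a cover of total weight at most $e^{O(n)}$ by states of degree at most $L_0\lambda$. Such a state $(M,G)$ captures at most
$$(L_0\lambda)^{n-|M|}\le L_0^n\lambda^n\cdot\lambda^{-|M|}$$
permutations. Summing over the cover gives $|\mathcal F|\le\lambda^ne^{O(n)}$.
\qed

\section{Applications}

\subsection{Proof of Corollary \ref{lengths}}

For each $k\in J$, Theorem \ref{cycles} gives $P_J(n)\le P(n,C_{2k})\le n^{n/k}e^{O_k(n)}$. This proves the upper bound for finite $J$, and it settles the case of infinite $J$ because $k$ can then be taken arbitrarily large. For the lower bound when $J$ is finite, apply Theorem \ref{lower} to $\{C_{2k}:k\in J\}$.
\qed

\subsection{Proof of Corollary \ref{words}}

Words using the same set of $n$ letters can be regarded as permutations, and a $k$-rotation is then a $k$-cycle of the quotient. Hence a set of words as in the statement has size at most $\binom qnP(n,C_{2k})\le(eq/n)^nP(n,C_{2k})$.

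For the lower bound we blow up a family of permutations, as in \cite{Cib}. Take disjoint sets $X_1,\ldots,X_n\subseteq[q]$ of size $\lfloor q/n\rfloor$, and a largest $C_{2k}$-free family $\mathcal F\subseteq S_n$. Consider all words $u$ such that, for some $\sigma\in\mathcal F$, we have $u(i)\in X_{\sigma(i)}$ for every $i$. A $k$-rotation between two of these words would give a $k$-rotation between the corresponding permutations. There are at least $(q/(2n))^nP(n,C_{2k})$ such words, and Theorem \ref{cycles} completes the proof.
\qed

\subsection{Proof of Corollary \ref{paths}}

Write each path in the family as $v_1\cdots v_n$. Divide the family into at most $n^22^n$ classes according to $v_1$, $v_n$, and the set of vertices in odd positions. A path is determined by its two matchings $\{v_1v_2,v_3v_4,\ldots\}$ and $\{v_2v_3,v_4v_5,\ldots\}$. Within a class, these are perfect matchings of fixed copies of $K_{n_1,n_1}$ and $K_{n_2,n_2}$, where $n_1+n_2=n-1$. The matchings of either kind form a $C_{2k}$-free family. So each class has at most
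$$P(n_1,C_{2k})\,P(n_2,C_{2k})\le n^{n/k}e^{O(n)}$$
members.
\qed

\section{Concluding remarks}

Our results say nothing new about the Tur\'an numbers of $C_{2k}$ or $K_{s,s}$. The random graph used for Theorem \ref{cycles} has about $n^2$ cycles of length $2k$. The construction works because a given perfect matching spans only $O(n)$ of them in expectation, so avoiding them all costs only an exponential factor.

The proof of the upper bound depends on the structure of $H$ only through Lemma \ref{spread}. Thus Theorem \ref{lower} is sharp, up to a factor $e^{O(n)}$, for any regular bipartite graph $H$ satisfying that lemma with $\alpha=\alpha(H)$.

We have not determined the exponential factor in any of our theorems, and we end with three questions.
\begin{itemize}
\item[(1)] Does $P(n,C_{2k})^{1/n}/n^{1/k}$ converge, and if so, to what limit?
\item[(2)] For which connected graphs $H$ is $P(n,H)=n^{\alpha(H)n}e^{O(n)}$? The three-dimensional cube, for which $\alpha=5/8$, is a natural next case.
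\item[(3)] What happens when $k$ grows with $n$? Permuting within blocks of size $k-1$ gives $P(n,C_{2k})\ge((k-1)!)^{\lfloor n/(k-1)\rfloor}$, so Theorem \ref{cycles} cannot hold uniformly in $k$. Which $k$ minimizes $P(n,C_{2k})$?
\end{itemize}

\end{document}
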